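# Superheavy dark matter from natural inflation with a slow waterfall: a mass set by the CMB and a high reheating temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murase, Narita and Yin proposed that the inflaton of natural inflation survives as superheavy dark matter. Their abundance calculation works only below $10^{12}$ GeV, while their interpretation of the AMATERASU event needs $10^{13}$ GeV or more. We close this gap with an explicit two-axion model that we solve analytically. The coupling that triggers the waterfall also makes the inflaton heavy while the Universe is still inflating, which suppresses its relic density by a calculable power law. We obtain the observed abundance at $10^{12}$, $10^{13}$ and $10^{14}$ GeV, with sub-Planckian decay constants and reheating temperatures of order $10^{7}$–$10^{9}$ GeV. In the minimal model the mass obeys $m_\phi\ge\pi M_{\rm pl}\sqrt{3A_s\alpha_s}$, where $A_s$ and $\alpha_s$ are the amplitude and running of the scalar spectrum. For $\alpha_s\simeq0.006$ the measured dark matter density places it near $10^{14}$ GeV, independently of the inflation scale and the thermal history. Isocurvature perturbations are negligible, and an observable tensor mode is not required.

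## 1 Introduction

Dark matter (DM) far above the weak scale can be produced around the end of inflation [1], and its rare decays would be seen as ultrahigh-energy particles. The AMATERASU cosmic ray [2] and the neutrino KM3-230213A [3] have renewed interest in this possibility, although photon and neutrino data constrain it strongly [4, 5].

Murase, Narita and Yin (MNY) [6] explained the large mass by identifying the DM with the inflaton of natural inflation [7]. As in hybrid natural inflation [8, 9], they add a temporary vacuum energy carried by a second field $\Psi$. Using the inflaton mass during inflation as the DM mass, they find $m_\phi\sim10^9$–$10^{13}$ GeV.

The upper part of this range is problematic. Even with reheating at the nucleosynthesis limit, their relic density is acceptable only for $m_\phi<10^{12}$ GeV. For larger masses they suggest a second inflation at a Hubble scale below $m_\phi$, but give neither a potential nor an abundance. Three questions remain:

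1. What is the inflaton mass today, once its coupling to $\Psi$ is included?
2. Can an explicit model give the right abundance above $10^{12}$ GeV, and how hot can reheating be?
3. Are the DM perturbations adiabatic?

Several ingredients of our answer are known. Gong and Jeong [10] obtained inflaton DM in axion hybrid inflation and noted that the waterfall changes its mass. Their waterfall is sudden, and their abundance is proportional to $f^2T_R$, as in MNY. Here $f$ is the inflaton decay constant and $T_R$ the reheating temperature. Relics that are light during inflation and heavy afterwards were studied in Ref. [11], and dilution of a stable inflaton by thermal inflation in Ref. [12]. Recent constructions give a light inflaton relic [13], or use different axion eigenstates for reheating and for DM [14].

Two-axion hybrid potentials with a small bias against domain walls appear in Ref. [15]. Fast-roll inflation [16], prolonged waterfalls [17] and their small-scale perturbations [18] are also well studied.

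In this paper we follow the stable inflaton through such a prolonged waterfall. The new results are the mass relation (8), the abundance (15), and the mass prediction (17)–(18). They cover the range above $10^{12}$ GeV that MNY left without a model, and extend it by about an order of magnitude beyond their largest possible mass.

Section 2 derives the mass and the abundance. Section 3 treats perturbations and decay signals, and Sec. 4 treats reheating and radiative stability. Section 5 concludes. The longer derivations are in the appendices.

## 2 Mass and abundance of the natural inflaton

### 2.1 Inflationary dynamics

Let $\phi$ and $\Psi$ be canonically normalized axions with decay constants $f$ and $F$. With $\theta=\phi/f$ and $z=\Psi/2F$, the potential is

$$V=V_0\cos^2(z+\delta)+f^2\left[m_0^2+m_1^2W(z)\right](1-\cos\theta),\tag{1}$$

$$W(z)=\frac{w^2\sin^2z}{\sin^2z+w^2\cos^2z},\qquad 0<w\le1.\tag{2}$$

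The symmetry $\phi\to-\phi$ stabilizes the inflaton. The small phase $\delta>0$ breaks $\Psi\to-\Psi$ and selects the direction of the waterfall.

We call $w=1$, for which $W=\sin^2z$, the *minimal model*. At $\delta=0$ it is the general potential that is even in both fields, contains only the first harmonic of each, and has zero vacuum energy. Taking $w<1$ is a phenomenological extension in which the coupling saturates early.

The vacuum is at $\theta=0$, $z=\pi/2-\delta$, where

$$m_\phi^2\simeq m_0^2+w^2m_1^2.\tag{3}$$

Write $V_0=3H_I^2M_{\rm pl}^2$, with $M_{\rm pl}=2.435\times10^{18}$ GeV. We assume $f\ll M_{\rm pl}$ and $m_0<H_I\ll wm_1$, so that $m_\phi\simeq wm_1$. Define

$$u=\sin^2\frac\theta2,\quad u_c=\frac{V_0}{2f^2m_1^2},\quad c=\frac{3H_I^2}{m_0^2},\quad \mu=\frac{m_1}{H_I},\quad \beta=\frac{3M_{\rm pl}^2}{2F^2}\equiv q(q+3),$$

with $q>0$. We take $q\le1$.

We assume that inflation starts in the valley $z\simeq0$. For $z\ll w$ the Hubble rate is $H_I$, and in terms of $y=\mu z$ the field equations are

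$$\theta''+3\theta'+\left(\frac3c+y^2\right)\sin\theta=0,\tag{4}$$

$$y''+3y'=\beta\left[\left(1-\frac u{u_c}\right)y+\mu\delta\right].\tag{5}$$

A prime denotes a derivative with respect to the e-fold number $N$. We set $N=0$ when the pivot scale $k_*=0.05\,{\rm Mpc}^{-1}$ exits the horizon.

While $u>u_c$ the valley is stable and $y$ is negligible in Eq. (4). The potential is then that of MNY, with the same parameter $c$. Slow roll gives $\theta'=-\sin\theta/c$, whose solution is

$$\frac1{u_0(N)}=1+\cot^2\frac{\theta_*}2\;e^{2N/c}.\tag{6}$$

To leading order in $1/c$ [6, 9],

$$n_s=1+\frac{2\cos\theta_*}{c},\quad \alpha_s=\frac{2\sin^2\theta_*}{c^2},\quad H_I^2=2\pi^2A_s\alpha_sf^2,\quad r=\frac{4\alpha_sf^2}{M_{\rm pl}^2}.\tag{7}$$

The third relation follows from $A_s=(H_I/2\pi f\theta_*')^2$ and $\theta_*'^2=\alpha_s/2$. We use $A_s=2.1\times10^{-9}$ [19]. ACT combined with Planck and baryon acoustic oscillations gives $n_s=0.974\pm0.003$ and $\alpha_s=0.0062\pm0.0052$ [20].

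The waterfall begins at the time $N_c$ when $u_0=u_c$. Inserting Eq. (7) into the definition of $u_c$ eliminates both $f$ and $H_I$:

$$\boxed{\,m_1=\pi M_{\rm pl}\sqrt{\frac{3A_s\alpha_s}{u_c}}=6.07\times10^{14}\,{\rm GeV}\,\sqrt{\frac{\alpha_s}{u_c}}\,}\tag{8}$$

Since $u_c<1$, the minimal model satisfies $m_\phi\ge\pi M_{\rm pl}\sqrt{3A_s\alpha_s}$. This bound is $4.7\times10^{13}$ GeV for $\alpha_s=0.006$. The coupling needed to hold $\Psi$ in the valley therefore dominates the present inflaton mass.

### 2.2 Dark matter abundance

**Onset of oscillation.** After $N_c$ the terms $u/u_c$ and $\mu\delta/y$ in Eq. (5) decay exponentially. Hence

$$y\to e^{q(N-N_y)}.\tag{9}$$

This defines $N_y$, the time at which the inflaton mass passes $H_I$. Let $a_y$ be the scale factor at $N_y$, and set

$$\varepsilon\equiv u_0(N_y)/u_c.$$

Lowering $\delta$ delays $N_y$ and lowers $\varepsilon$, so we use $\varepsilon$ as a parameter in place of $\delta$.

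Once $y\gg1$ the inflaton oscillates and its comoving number is conserved (Appendix A). We write its number density as

$$n_\phi=4B\,\varepsilon u_c f^2H_I\left(\frac{a_y}a\right)^3.\tag{10}$$

Equations (4) and (5) contain only $c$, $q$, $u_c$ and $\mu\delta$. The number $B$ therefore depends only on $c$, $q$, $u_c$ and $\varepsilon$. It does not depend on the inflation scale or on $w$.

For $\varepsilon\ll1$ we can compute $B$. Equation (9) then holds throughout the onset, and $\sin\theta\simeq\theta$. With $x=e^{q(N-N_y)}/q$, Eq. (4) becomes Bessel's equation for $a^{3/2}\theta$. The solution that joins the slow-roll trajectory is

$$\theta=2\sqrt{\varepsilon u_c}\;\Gamma(1+\nu)(2q)^\nu\left(\frac{a_y}a\right)^{3/2}J_\nu(x),\qquad \nu=\frac1q\sqrt{\frac94-\frac3c}.\tag{11}$$

At small $x$ it reduces to $2\sqrt{\varepsilon u_c}\,e^{-(N-N_y)/c}$, as required. The second solution is the decaying mode, which is absent on the attractor.

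At large $x$ the amplitude of $J_\nu$ is $\sqrt{2/\pi x}$, and $n_\phi=\frac12yH_If^2\theta_{\rm amp}^2$. Comparison with Eq. (10) gives

$$B=\frac{\Gamma(1+\nu)^2(2q)^{2\nu+1}}{2\pi}\,\left[1+\mathcal O(\varepsilon)\right].\tag{12}$$

Appendix C evaluates the correction for $q=1$ and large $c$, where it is $-1.63\,\varepsilon$.

**Dilution.** At $N_y$ the waterfall field has only reached $z\simeq1/\mu$. It continues to grow as $z=(a/a_F)^q$, with $a_F=\mu^{1/q}a_y$. Inflation thus lasts about $q^{-1}\ln\mu$ more e-folds, during which the inflaton redshifts away.

Using $4u_cf^2=2V_0/m_1^2$, the final inflaton energy density is

$$\rho_\phi=wm_1n_\phi=\frac{2B\varepsilon w}{\mu}\,V_0\left(\frac{a_y}a\right)^3.\tag{13}$$

After inflation, $\Psi$ oscillates with mass $m_\Psi=\sqrt\beta H_I$ and energy density $\rho_\Psi=KV_0(a_F/a)^3$. The constant $K$ depends only on $q$. In Appendix B we prove

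$$0.08<K<0.58\quad(q=\tfrac12),\qquad 0.14<K<0.92\quad(q=1).\tag{14}$$

The ratio of the two densities is constant:

$$\boxed{\,R\equiv\frac{\rho_\phi}{\rho_\Psi}=\frac{2B\varepsilon w}{K}\left(\frac{H_I}{m_1}\right)^{1+3/q}}\tag{15}$$

The exponent is 4 for $F=0.61M_{\rm pl}$ and 7 for $F=0.93M_{\rm pl}$.

In the sudden-decay approximation, the ratio of $\rho_\phi$ to the entropy density after reheating is $3RT_R/4$. The observed value is $4.37\times10^{-10}$ GeV, corresponding to $\Omega_{\rm DM}h^2=0.12$ [19]. The inflaton is therefore all of the DM when

$$T_R=2.9\times10^{-10}\,{\rm GeV}\;\frac{K}{B\varepsilon w}\left(\frac{m_1}{H_I}\right)^{1+3/q}.\tag{16}$$

**The mass from the relic density.** The inflaton number is fixed during inflation, so it can be compared directly with the present density. Normalize $a=1$ today, so that $a_yH_I=k_*e^{N_y}$. Equation (13) becomes

$$\rho_{\rm DM}=\frac{6B\varepsilon w\,M_{\rm pl}^2k_*^3\,e^{3N_y}}{m_1}.$$

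With $\rho_{\rm DM}=1.26\times10^{-6}\,{\rm GeV\,cm^{-3}}$ and $k_*=1.62\times10^{-26}\,{\rm cm^{-1}}$, this gives

$$N_y=36.78+\frac13\ln\left(\frac{1}{B\varepsilon w}\,\frac{m_1}{10^{14}\,{\rm GeV}}\right).\tag{17}$$

On the other hand, Eqs. (6) and (8) with $u_c=u_0(N_y)/\varepsilon$ give

$$m_1^2=3\pi^2A_s\alpha_sM_{\rm pl}^2\;\varepsilon\left[1+\cot^2\frac{\theta_*}2\,e^{2N_y/c}\right].\tag{18}$$

Substituting Eq. (17) into Eq. (18) defines a map on $\ln m_1$ with slope between 0 and $1/3c$. The solution is therefore unique.

These equations contain none of $H_I$, $f$, $K$ and $T_R$. They also survive any later entropy production. An error of a factor of two in $B$ changes the mass by only about 1%.

### 2.3 Results

For the minimal model with $n_s=0.974$ and $B\simeq4$, Eqs. (17) and (18) give

$$m_\phi\simeq(0.8,\ 1.5,\ 3.0)\times10^{14}\,{\rm GeV}\,\sqrt{\frac{\varepsilon}{0.25}}\qquad\text{for}\quad\alpha_s=(4,\ 6,\ 9)\times10^{-3}.\tag{19}$$

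In MNY the mass at fixed $n_s$ and $\alpha_s$ is proportional to $f$ and spans four decades. Here the only appreciable freedom left is the factor $\sqrt\varepsilon$.

Table 1 gives three complete examples. All have $n_s=0.974$ and $c=18$, so that $\alpha_s=0.0058$, $\cot^2(\theta_*/2)=0.621$ and $H_I/f=1.56\times10^{-5}$.

| | A (minimal) | B | C |
|---|---|---|---|
| $q$ | 1/2 | 1 | 1 |
| $\varepsilon$ | 0.15 | 0.25 | 0.25 |
| $w$ | 1 | 0.066 | 0.0063 |
| $H_I$ [GeV] | $2\times10^{11}$ | $2\times10^{10}$ | $2\times10^{10}$ |
| $f$ [GeV] | $1.3\times10^{16}$ | $1.3\times10^{15}$ | $1.3\times10^{15}$ |
| $F/M_{\rm pl}$ | 0.93 | 0.61 | 0.61 |
| $B$, Eq. (12) | 4.33 | 3.85 | 3.85 |
| $u_c$ | 0.172 | 0.094 | 0.086 |
| $N_c$, $N_y$ | 18.4, 37.0 | 24.7, 37.8 | 25.5, 38.6 |
| $m_1$ [GeV] | $1.12\times10^{14}$ | $1.51\times10^{14}$ | $1.58\times10^{14}$ |
| $m_\phi$ [GeV] | $1.1\times10^{14}$ | $1.0\times10^{13}$ | $1.0\times10^{12}$ |
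| $T_R$ [GeV] | $(0.6$–$4.4)\times10^{9}$ | $(0.2$–$1.4)\times10^{7}$ | $(0.3$–$1.7)\times10^{8}$ |
| $r$ | $6.5\times10^{-7}$ | $6.5\times10^{-9}$ | $6.5\times10^{-9}$ |

*Table 1. The first four rows are inputs. The others follow from the formulas above at leading order in $\varepsilon$ and $1/c$. The ranges of $T_R$ reflect Eq. (14). The correction in Appendix C raises $T_R$ by roughly 50% at points B and C.*

Intermediate masses follow by continuity. Raising $w$ from point C to $w=1$ covers $10^{12}\,{\rm GeV}\le m_\phi\le1.4\times10^{14}$ GeV, with $T_R\gtrsim10^5$ GeV throughout.

For comparison, the late-reheating result of MNY is

$$\Omega_\phi\simeq0.25\,\bar\theta^2\,\frac{T_R}{10\,{\rm MeV}}\left(\frac f{10^{15}\,{\rm GeV}}\right)^2,$$

with misalignment angle $\bar\theta\sim0.1$. At $c=18$, their mass of $10^{13}$ GeV needs $f=1.6\times10^{18}$ GeV. The required $T_R$ is then about $0.4$ keV, which nucleosynthesis excludes. At the decay constant of point A their formula requires $T_R\sim6$ MeV. Our value is eleven orders of magnitude higher, and is of the order needed for thermal leptogenesis [21].

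## 3 Phenomenology of the inflaton DM

### 3.1 Curvature and isocurvature perturbations

We estimate the perturbations with the $\delta N$ method [22]. On CMB scales, a fluctuation of $\phi$ is a time shift along the valley. It changes neither $\varepsilon$ nor $R$. It is therefore adiabatic, and it gives Eq. (7).

A fluctuation $\delta\Psi\simeq H_I/2\pi$ corresponds to $\delta y\simeq m_1/4\pi F$. By Eq. (9) it produces the curvature perturbation $\zeta_\Psi=\delta N_y=-\delta y/(qy)$, evaluated at late times.

Outside the horizon, $\delta y$ obeys the homogeneous part of Eq. (5). Its WKB growth rate $p$ satisfies $p(p+3)=\beta(1-u/u_c)$, so $p\le\beta(1-u/u_c)/3$ whenever $p$ is real. The most amplified modes exit near $N_c$, and their power is

$$\mathcal P_{\rm peak}\lesssim\left(\frac{m_1e^{G}}{4\pi qF}\right)^2,\qquad G=\frac\beta3\left[N_y-N_c-\frac{c}{2u_c}\ln\frac{1-\varepsilon u_c}{1-u_c}\right].\tag{20}$$

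Here we used $\int u_0\,dN=\frac c2\ln(1-u_0)$.

Point A has $G=5.9$ and $\mathcal P_{\rm peak}\lesssim8\times10^{-6}$. Points B and C have $G\simeq8$ and $\mathcal P_{\rm peak}\lesssim6\times10^{-4}$. The peaks lie at $k_*e^{N_c}\gtrsim5\times10^6\,{\rm Mpc}^{-1}$. They are well below the level $\sim10^{-2}$ at which black holes form appreciably.

Summed over the width of the peak, the rms of $\delta y/y$ is below about 0.06. The whole observable Universe thus rolls to the same side, and no domain walls form.

Integrating the source term of Eq. (5) across $N_c$ gives an effective initial value $y\simeq\mu\delta\sqrt{\pi\beta c/[3(1-u_c)]}$. This must grow to unity by $N_y$. It follows that $\delta\sim10^{-6}$ at point A and $\delta\sim10^{-8}$ at points B and C.

On large scales, $\delta\Psi$ decays as $a^{-3/2}$ as long as $\beta(u/u_c-1)>9/4$. By Eq. (6) this holds for $N<N_h$, with $N_h=8.2$, $20$ and $21$ at the three points. Therefore

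$$\mathcal P_{\zeta_\Psi}(k_*)\lesssim e^{-3N_h}\,\mathcal P_{\rm peak}\lesssim10^{-7}A_s.$$

The DM isocurvature perturbation follows from Eqs. (6) and (15):

$$S=\delta\ln R\simeq\delta\ln\varepsilon\simeq-\frac2c\,\zeta_\Psi.\tag{21}$$

Its power at the pivot scale is at most of order $10^{-9}A_s$. The observational limit is a few percent of $A_s$ [19].

### 3.2 Decay signals

As in MNY, a tiny breaking of $\phi\to-\phi$ lets the DM decay without affecting its production. For a given halo, the fluxes depend only on the mass, lifetime and decay channel. Their spectra therefore carry over unchanged.

MNY find that $\phi\to gg$ and $\phi\to H\bar qq$ can account for AMATERASU within $2\sigma$ for $m_\phi\gtrsim10^{13}$ GeV. Point B realizes their $10^{13}$ GeV example with the correct abundance. We have not repeated their fit or updated it with newer photon analyses [4].

The associated cosmological test does change. The MNY mass relation is $r=2c\,m_\phi^2/(3\pi^2A_sM_{\rm pl}^2)$. With their bounds $c\gtrsim14$ and $r<0.036$, it limits the mass to $2.2\times10^{13}$ GeV. It also requires $r\gtrsim0.008$ for $m_\phi\ge10^{13}$ GeV.

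A future limit $r<10^{-3}$ would exclude that interpretation but leave every point of Table 1 allowed. The minimal model is instead tested through the relation (19) between the DM mass and a positive running.

## 4 Particle model for reheating

### 4.1 A simple model

Introduce a Dirac fermion $\chi$ with $m_\chi\ll m_\Psi$ that decays promptly into Standard Model particles. We couple it to $\Psi$ through

$$\mathcal L\supset-\bar\chi\left[m_\chi+i\,gF\sin(\Psi/F)\,\gamma_5\right]\chi.\tag{22}$$

This respects the periodicity of $\Psi$ and the symmetry that stabilizes $\phi$. It also respects CP, under which $\Psi$ is odd, so a small $\delta$ remains technically natural.

The width is $\Gamma_\Psi=g^2m_\Psi/8\pi$. Setting it equal to the Hubble rate $3.4\,T_R^2/M_{\rm pl}$ gives $g\sim2\times10^{-5}$, $10^{-7}$ and $2\times10^{-6}$ at points A, B and C. At that time the oscillating contribution to the fermion mass is about $0.1g^3M_{\rm pl}\ll m_\Psi$, so the decay is perturbative.

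### 4.2 Consistency checks

The following are order-of-magnitude estimates.

**Other sources of DM.** Superhorizon inflaton fluctuations have variance at most $cH_I^2/8\pi^2$ and are diluted together with the zero mode. Their relative contribution is $cH_I^2/(32\pi^2\varepsilon u_cf^2)\lesssim10^{-9}$.

Particle production at the end of inflation is exponentially small for $m_\phi\gg H_I,m_\Psi$ [23], and Table 1 has $m_\phi/H_I\ge50$. The oscillating $\Psi$ never makes $\phi$ light again, because $\sin^2z\ge3/4$ once $z$ has passed $\pi/2$ (Appendix B).

The plasma couples to $\phi$ with at most gravitational strength, giving a production rate per volume $\lesssim T^8/M_{\rm pl}^4$. With $T^4\sim T_R^2HM_{\rm pl}$ during reheating, this adds at most $m_\phi T_R^2/M_{\rm pl}^3$ to $R$. The relative correction is $\lesssim10^{-3}$ even before Boltzmann suppression.

**Radiative stability.** The quartic coupling between the axions is $(m_1/2F)^2$. With a cutoff $\Lambda$, it shifts their squared masses by about $(m_1\Lambda/8\pi F)^2$. This is smaller than $m_0^2$ when

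$$\Lambda<8\pi f\sqrt{\frac{3u_c}{c\beta}},$$

which is between $1.5f$ and $3f$ at the three points. The fermion loop gives a comparable or weaker condition.

The logarithmic corrections to the waterfall potential have relative sizes $m_\phi^2m_1^2/(64\pi^2V_0)$ and $(gF)^4/(16\pi^2V_0)$. Both are of order $10^{-6}$ or less. No cancellation is needed for a cutoff near $f$, which exceeds both $m_\phi$ and $V_0^{1/4}$.

## 5 Conclusions and discussion

We have completed the natural-inflaton DM scenario with an explicit waterfall sector. The coupling that ends the first stage of inflation makes the inflaton heavy, and the rest of the waterfall dilutes it according to Eq. (15). This realizes the inflationary dilution that MNY anticipated, without a separate epoch at a lower Hubble scale.

The model gives the observed abundance, with adiabatic perturbations, from $10^{12}$ GeV to above $10^{14}$ GeV. The reheating temperature can reach $10^9$ GeV. In the minimal model, the CMB spectrum and the DM density determine the mass up to the factor $\sqrt\varepsilon$.

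The analysis has several limitations:

- The power law (15) does not need small $\varepsilon$, but its closed-form coefficient does. The value of $T_R$ is determined only within a factor of a few.
- The abundance fixes $T_R$ for given waterfall parameters. It is accommodated rather than predicted.
- The decay constant $F$ is sub-Planckian, but the excursion $\pi F$ is not. We have given no ultraviolet completion of this sector, or of the saturating coupling used for $w<1$.
- The DM lifetime remains an input, as it is in MNY.

The running $\alpha_s$ has not yet been detected. A negative value would exclude the model, while a positive measurement would turn Eqs. (17) and (18) into a target mass for ultrahigh-energy searches.

## Appendix A Conservation of the inflaton number

Suppose that a quantity $I$ and a phase $\varphi$ obey

$$\frac{d\ln I}{dt}=2\omega\lambda\cos2\varphi,\qquad\dot\varphi=\omega(1-\lambda\sin2\varphi).\tag{A1}$$

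Define $\mathcal J=I(1-\lambda\sin2\varphi)$. On differentiating, the terms proportional to $\omega$ cancel, which leaves the exact identity

$$d\ln\mathcal J=-\frac{\sin2\varphi}{1-\lambda\sin2\varphi}\,d\lambda.\tag{A2}$$

For $|\lambda|\ll1$, the change in $\ln I$ is thus controlled by the size and total variation of $\lambda$.

The oscillating inflaton obeys $\ddot\phi+3H\dot\phi+\omega^2\phi=0$, with $\omega^2=m_0^2+m_1^2W$. Put $\omega\phi=\sqrt{2\rho_\phi}\cos\varphi$ and $\dot\phi=-\sqrt{2\rho_\phi}\sin\varphi$. Then Eq. (A1) holds with

$$I=\frac{a^3\rho_\phi}{\omega},\qquad\lambda=\frac{3H+\dot\omega/\omega}{2\omega}.$$

Start at a time when $1\ll y\ll m_\phi/H_I$, so that Eqs. (4) and (5) still apply. There are three stages:

1. For $z\ll1$, $\lambda$ decreases monotonically from $(3+q)/2y$.
2. During the remaining roll, it varies by $\mathcal O(H_I/m_\phi)$.
3. During the oscillation of $\Psi$, we have $|\dot\lambda|=\mathcal O(H^2/m_\phi)$, because $dW/dz$ vanishes at $\pi/2$. Since $H\propto1/t$, this integrates to $\mathcal O(H_I/m_\phi)$.

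The offset $\delta$ adds a negligible term of order $\delta\,(H_I/m_\phi)\ln(H_It)$. The comoving number is therefore conserved in the limit $m_\phi\gg H_I$.

## Appendix B Bounds on the waterfall energy

For $y\gg1$ we may neglect $\delta$ and the back-reaction of $\phi$. With $h=H/H_I$, the Friedmann equation is $h^2=\cos^2z+\dot z^2/(\beta H_I^2)$. We use polar variables similar to those of Ref. [24]:

$$\cos z=h\cos\varphi,\qquad z'=\sqrt\beta\sin\varphi,\qquad\xi=\frac{\sqrt\beta\sin z}h.$$

The equations of motion become

$$\frac{h'}h=-3\sin^2\varphi,\qquad\varphi'=\xi-\frac32\sin2\varphi,\qquad\xi'=\sin\varphi\,(\beta\cos\varphi+3\xi\sin\varphi).\tag{B1}$$

Let $I=h^2(a/a_F)^3$. Then $(\ln I)'=3\cos2\varphi$, and $K$ is the late-time limit of $I$. For $q\le1$ define

$$\sigma=\sqrt{\frac q{3+q}},\qquad\kappa=\sqrt{1-\sigma^2},\qquad d=\sqrt{1-4\sigma^2}.$$

**Before the first crossing of the minimum.** The growing solution leaves the origin as

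$$\xi=(3+q)(\varphi+b\varphi^3+\dots),\qquad b=\frac{3-2q}{9+12q}.$$

Since $-1/6<b<1/3$, it starts inside the region

$$(3+q)\sin\varphi\le\xi\le(3+q)\tan\varphi.\tag{B2}$$

It cannot leave this region while $\varphi<\pi/2$. On the lower and upper boundaries respectively, Eq. (B1) gives

$$[\xi-(3+q)\sin\varphi]'=3(3+q)\sin\varphi\,(1-\cos\varphi)>0,$$

$$[\xi-(3+q)\tan\varphi]'=(3+q)\tan\varphi\left[q\cos^2\varphi+3\sin^2\varphi-\frac{q+3\sin^2\varphi}{\cos^2\varphi}\right]<0.$$

Since $\xi=\sqrt\beta\tan z\cos\varphi$, Eq. (B2) is equivalent to

$$\tan\varphi\le\sigma\tan z\le\frac{\sin\varphi}{\cos^2\varphi}.\tag{B3}$$

The value $K_1$ of $I$ at $z=\varphi=\pi/2$ is given by

$$\ln K_1=\lim_{z_0\to0}\left[\frac3q\ln z_0+\frac3{\sqrt\beta}\int_{z_0}^{\pi/2}\left(\frac1{\sin\varphi}-2\sin\varphi\right)dz\right].$$

The integrand decreases with $\varphi$, so the two boundaries in Eq. (B3) bound the integral. On the first boundary substitute $C=\cos\varphi$, and on the second substitute $v=\sin^2\varphi$. The integral term becomes, respectively,

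$$\kappa^2\int_0^{\cos\sigma z_0}\frac{dC}{1-\kappa^2C^2}\left(\frac1{1-C^2}-2\right),\qquad\frac{\kappa^2}2\int_{\sigma^2z_0^2}^1\frac{(1-2v)(1+v)\,dv}{v\,[\sigma^2(1-v)^2+v]}.$$

Partial fractions give

$$\frac3q\ln\frac2\sigma-\left(2+\frac3q\right)\kappa\,{\rm artanh}\,\kappa\;\le\;\ln K_1\;\le\;\frac3{2q}\left(\ln\sigma+d\,{\rm artanh}\,d\right).\tag{B4}$$

Hence $0.126<K_1<0.252$ for $q=1/2$, and $0.213<K_1<0.354$ for $q=1$.

**After the first crossing.** At the crossing, Eq. (B2) gives $h\le\sigma$, and $h$ never increases. From then on, with $\tau=h/\sigma\le1$,

$$\sin^2z\ge\kappa^2\ge\frac34,\qquad\cot^2z\le\frac{q\tau^2}3,\qquad\lambda\equiv\frac3{2\xi}\le\frac\tau2.$$

The pair $(I,\varphi)$ obeys Eq. (A1) with $\omega=\xi H$. Combining Eqs. (A2) and (B1),

$$-\frac{d\ln\mathcal J}{d\ln h}=\frac{\lambda\sin2\varphi+\cot^2z}{1-\lambda\sin2\varphi}.$$

The right-hand side lies between $-\tau/(2+\tau)$ and $(\tau+2q\tau^2/3)/(2-\tau)$. Also, $\mathcal J=I$ both at the crossing and at late times. Integrating with measure $d\tau/\tau$ over $(0,1)$ shows that the limit $K$ exists and satisfies

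$$-\ln\frac32\le\ln\frac K{K_1}\le\ln2+\frac{2q}3(2\ln2-1).\tag{B5}$$

Equations (B4) and (B5) give Eq. (14).

## Appendix C First correction in $\varepsilon$

Take $q=1$, $c\to\infty$ and small $\theta$. With $x=e^{N-N_y}$, Eq. (11) gives $u/u_c=9\varepsilon j_1^2(x)/x^2$. Here $j_1$ and $n_1$ denote the spherical Bessel and Neumann functions.

Write $y=x(1+\eta)$, with $\eta\to0$ at large $x$. To first order, Eq. (5) is $(x^6\eta_x)_x=-36\varepsilon x^2j_1^2$. Hence

$$\eta_x=-\frac{36\varepsilon P}{x^6},\qquad P=\int_0^xt^2j_1^2\,dt=\frac x2+\frac{\sin2x}4-\frac{\sin^2x}x.$$

The function $x\theta$ now obeys the spherical Bessel equation with source $-2\eta\,x\theta$. By variation of parameters, the coefficient of $j_1$ changes by the fraction $2\int_0^\infty\eta\,x^2j_1n_1\,dx$. The induced $n_1$ component changes only the phase at this order.

Define

$$Q=\int_0^xt^2j_1n_1\,dt=\frac{\sin2x}{2x}-\frac{3+\cos2x}4.$$

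Since $B$ is quadratic in the amplitude, integration by parts gives $\Delta\ln B=144\,\varepsilon\int_0^\infty PQ\,x^{-6}dx$. With $t=2x$,

$$PQ=-\frac{t(3+\cos t)}{16}+\frac{2\sin t-\sin2t}{32}+\frac{3-2\cos t-\cos2t}{4t}-\frac{2\sin t-\sin2t}{2t^2}.$$

We integrate term by term, using the analytic continuation of $\int_0^\infty t^{s-1}e^{ikt}dt=\Gamma(s)(-ik)^{-s}$. The poles cancel, and $\int_0^\infty PQ\,x^{-6}dx=(19-48\ln2)/1260$. Therefore

$$\Delta\ln B=-\frac4{35}(48\ln2-19)\,\varepsilon\simeq-1.63\,\varepsilon.$$

The integral converges, so the correction does not grow with the duration of the waterfall.
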